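# Functionals of the nonparametric maximum likelihood estimator for panel count data under arbitrary observation schemes

Claude

*Autonomous unpublished manuscript*

This paper studies the asymptotic normality of functionals of the nonparametric maximum likelihood estimator of a mean function with panel count data. The theorem of Balakrishnan and Zhao (2009) requires separated observation times, conditions on their support and an exponential moment. We prove its linearized form for every distribution of the observation times, under second-moment conditions with one logarithmic factor. We also answer their question about ordinary weighted integrals of the estimator. Under their conditions the answer is negative: such an integral may converge no faster than $n^{-1/3}$, up to a logarithm. When the observation times have Hölder densities of order greater than $1/2$, the answer is positive, with or without separation, and the estimator is efficient for Poisson processes. Their Lipschitz condition on the weight is weakened to a Hölder condition of any order above $1/2$, and this exponent cannot be lowered. Multi-sample tests are derived as an application.

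## 1. Introduction.

When a recurrent event is monitored through occasional visits, the counting process $N$ of a subject is seen only at finitely many random times. The mean function $\Lambda_0(t)=EN(t)$ can be estimated from such panel count data in two standard ways. One is the isotonic estimator of Sun and Kalbfleisch (1995), which maximizes a pseudo-likelihood (NPMPLE). The other is the nonparametric maximum likelihood estimator (NPMLE) $\hat\Lambda_n$ of Wellner and Zhang (2000). Neither is $\sqrt n$-consistent in general, so groups are compared through integrals of the estimators.

Zhang (2006) and Park, Sun and Zhao (2007) based tests on weighted integrals of the NPMPLE. Balakrishnan and Zhao (2009) pointed out that normality of the corresponding integral $\int W(\hat\Lambda_n-\Lambda_0)\,d\mu_1$ of the NPMLE was unknown; here $\mu_1$ is the intensity measure of the visits. They proved normality for a different functional, built from increments. Their Conditions A–E require:

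- a bounded number of visits, all in an interval $[\tau_0,\tau]$ with $\tau_0>0$;
- a strictly increasing $\Lambda_0$, whose increments between visits are bounded below;
- an exponential moment of $N$;
- that $\mu_1$ charge $\tau_0$ and every subinterval of $(\tau_0,\tau)$.

Zhao and Zhang (2017) gave a general normality theorem for nonparametric M-estimators and obtained related tests from spline estimators. Separation of the visits is also assumed in the regression theory of Wellner and Zhang (2007) and, recently, of Sun et al. (2026). For interval censoring, case 2, Geskus and Groeneboom (1997, 1999) proved efficiency of smooth functionals of the NPMLE, first with and then without separation, under regularity conditions on the observation densities. For the Grenander estimator, Söhl (2015) proved central limit theorems over Hölder classes of order above $1/2$.

We show that the functional of increments needs no condition on the location or spacing of the visits, whereas the ordinary integral does need one. The main tool is an exact identity that bounds the linearization error by a penalized empirical process. This process is $o_p(\sqrt n)$ for every observation scheme, and no uniform consistency is needed.

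Several ingredients are borrowed. Dividing by the sum of the fitted and true means is a device of van de Geer (2000). Symmetrization with a quadratic penalty is due to Liang, Rakhlin and Sridharan (2015). The use of one-sided score inequalities is close to Söhl's, and the reduction to an integral equation follows Geskus and Groeneboom.

Section 2 states the results for the NPMLE, and Section 3 applies them to the multi-sample problem. All proofs are in Section 4.

## 2. Functionals of the maximum likelihood estimator.

Let $N$ be a right-continuous counting process on $[0,\tau]$ with $N(0)=0$ and $\lambda=\Lambda_0(\tau)\in(0,\infty)$. It need not be Poisson. It is observed at $K\ge1$ times $0=T_0<T_1<\dots<T_K\le\tau$, and $(K,T_1,\dots,T_K)$ is independent of $N$. The data are $n$ independent copies of $X=(K,(T_j,N(T_j))_{j\le K})$, with law $P$ and empirical measure $P_n$. Estimators are held fixed under $P$.

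For an interval $(u,v]$ write $\Delta f=f(v)-f(u)$, and put $\Delta_jf=f(T_j)-f(T_{j-1})$. Define
$$
\mu_1(B)=E\sum_{j=1}^K1\{T_j\in B\},\qquad \mu_2(B)=E\sum_{j=1}^K1\{(T_{j-1},T_j)\in B\}.
$$
Let $\mathcal F$ be the set of finite nondecreasing functions on $[0,\tau]$ that vanish at $0$. The NPMLE maximizes
$$
P_n\sum_j\{\Delta_jN\log\Delta_j\Lambda-\Delta_j\Lambda\}
$$
over $\mathcal F$, where $0\log0=0$. We take any measurable maximizer $\hat\Lambda_n$ that is a right-continuous step function with jumps only at observed visit times. Put $e_n=\hat\Lambda_n-\Lambda_0$.

For $0<\alpha\le1$, let $\mathcal H_\alpha$ consist of the functions $h$ such that $h(0)=0$ and $|\Delta h|\le L(\Delta\Lambda_0)^\alpha$ on all intervals, for some $L$. Put $r_h=\Delta h/\Delta\Lambda_0$. On intervals with $\Delta\Lambda_0=0$, $r_h$ may be given any bounded values. Define
$$
I(h,f)=\int r_h\,\Delta f\,d\mu_2,\qquad S_h(X)=\sum_jr_h(T_{j-1},T_j)(\Delta_jN-\Delta_j\Lambda_0),\qquad \sigma_h^2=PS_h^2 .
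$$

We use the following conditions, in various combinations.

M. $EK^2<\infty$ and $E[N(\tau)^2\log\{2+N(\tau)\}]<\infty$.

M′. $EK^2<\infty$ and $EN(\tau)^4<\infty$.

S. For some $L_0>0$, $\min_j\Delta_j\Lambda_0\ge L_0$ almost surely.

H. The function $\Lambda_0$ is continuous and strictly increasing. On the time scale $\Lambda_0(t)$, the visits lie in an interval $[a,b]\subset[0,\lambda]$. The first visit has a density $g_0$ on $[a,b]$, and the part of $\mu_2$ with $j\ge2$ has a density $g$ on $\{a\le u\le v\le b\}$. Both densities are Hölder of some order greater than $1/2$. The density $m(t)=g_0(t)+\int_a^tg(u,t)\,du$ of $\mu_1$ is bounded away from zero on $[a,b]$.

Condition H allows arbitrarily close visits. For example, it holds if $K$ is bounded, the visits are ordered independent uniform variables on $[0,\tau]$, and $\Lambda_0$ has a positive Lipschitz derivative.

**Theorem 2.1.** *Suppose that Condition M holds. Then, for every $h\in\mathcal H_1$,*
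$$
I(h,\hat\Lambda_n-\Lambda_0)=P_nS_h+o_p(n^{-1/2}),\tag{2.1}
$$
*and hence $\sqrt n\,I(h,\hat\Lambda_n-\Lambda_0)\to N(0,\sigma_h^2)$ in distribution. Under Condition S, the assumption $EN(\tau)^2<\infty$ can replace Condition M.*

Under Condition M, the mean function may have jumps and flat parts, and $\mu_2$ may be singular or concentrated arbitrarily near the diagonal.

Remark 1. After summation by parts, the functional in Theorem 2.1 of Balakrishnan and Zhao (2009) is
$$
\int\frac{\Delta(W\hat\Lambda_n)}{\Delta\hat\Lambda_n}\,\Delta e_n\,d\mu_2 .
$$
Their argument works on an event where the fitted increments are bounded below. On that event this functional differs from $I(W\Lambda_0,e_n)$ by at most a constant times $P(\sum_j|\Delta_je_n|)^2$. Under their conditions this is $o_p(n^{-1/2})$, by Lemmas 3 and 4 below, and their limit is the case $h=W\Lambda_0$ of (2.1). Without separation, $\Delta\hat\Lambda_n$ may vanish on a set of positive $\mu_2$-measure, so the linearized form is the one that can be extended.

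With some control of short gaps, the weight can be much rougher.

**Theorem 2.2.** *Suppose that Condition M′ and one of Conditions S and H hold. Then (2.1) holds for every $h\in\mathcal H_\alpha$ with $\alpha>1/2$.*

We now turn to the ordinary weighted integral.

**Theorem 2.3.** *Suppose that Conditions M′ and H hold and that $W\circ\Lambda_0^{-1}$ is Hölder of order greater than $1/2$ on $[a,b]$. Then there are $\alpha>1/2$ and $\phi\in\mathcal H_\alpha$ such that*
$$
I(\phi,f)=\int Wf\,d\mu_1\quad\text{for all bounded Borel }f\text{ with }f(0)=0.\tag{2.2}
$$
*Consequently,*
$$
\sqrt n\int W(\hat\Lambda_n-\Lambda_0)\,d\mu_1=\sqrt n\,P_nS_\phi+o_p(1)\longrightarrow N(0,\sigma_\phi^2)
$$
*in distribution. If $N$ is Poisson, then $\sigma_\phi^2=\int W\phi\,d\mu_1$, and $S_\phi$ is the efficient influence function for the integral of $\Lambda$ against the fixed measure $W\,d\mu_1$.*

For other observation schemes, the same expansion holds whenever (2.2) has a solution covered by Theorem 2.1 or 2.2.

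Remark 2. The influence function of the corresponding integral of the NPMPLE is $\sum_jW(T_j)\{N(T_j)-\Lambda_0(T_j)\}$ [Zhang (2006)]. For a Poisson process, (2.2) shows that its variance exceeds $\sigma_\phi^2$ by
$$
E\sum_j\Delta_j\Lambda_0\Big\{\sum_{i\ge j}W(T_i)-r_\phi(T_{j-1},T_j)\Big\}^2 .
$$

The next result shows that Condition H cannot be replaced by Conditions A–E in Theorem 2.3, even for $W=1$. It also shows that the exponent in Theorem 2.2 cannot be lowered.

**Theorem 2.4.** *Let $N$ be a unit-rate Poisson process on $[0,3]$. There is an observation scheme with $K\le2$, visits in $[1,3]$ and gaps at least $1$, such that $\mu_1$ charges $\{1\}$ and every open subinterval of $(1,3)$, and such that the following hold along a sequence $n_k\to\infty$:*

(i) *$\int(\hat\Lambda_n-\Lambda_0)\,d\mu_1\ge n^{-1/3}/\log n$ with probability tending to one;*

(ii) *for some $h\in\bigcap_{\alpha<1/2}\mathcal H_\alpha$, $\sqrt n\,I(h,\hat\Lambda_n-\Lambda_0)\to\infty$ in probability.*

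Part (i) is the worst possible behavior up to logarithms, since Lemmas 3 and 4 give $\int|e_n|\,d\mu_1=O_p(n^{-1/3}\log^2n)$ for this scheme.

We do not decide the endpoint $\alpha=1/2$ in Theorem 2.2, the least smoothness needed in Condition H, or whether the logarithm in Condition M is necessary without separation.

## 3. Nonparametric tests.

Consider $k\ge2$ independent groups of sizes $n_l$, where $n=\sum_ln_l$ and $n_l/n\to p_l\in(0,1)$. The visit times have the same law in all groups. The null hypothesis is that all groups have the mean function $\Lambda_0$; their counting processes may otherwise differ in law. Let $\hat\Lambda_{n_l}$ and $P_{n_l}$ be the NPMLE and the empirical measure of group $l$, and let $P_n$ refer to the pooled sample.

For a uniformly bounded, possibly data-dependent weight $\hat r(u,v)$, put $\hat r_j=\hat r(T_{j-1},T_j)$ and
$$
U_l=P_n\sum_j\hat r_j\Delta_j\hat\Lambda_{n_l},\qquad
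\hat\sigma_l^2=P_{n_l}\Big\{\sum_j\hat r_j(\Delta_jN-\Delta_j\hat\Lambda_{n_l})\Big\}^2 .
$$
Let $\bar U$ be the average of the $U_l$ with weights $n_l/\hat\sigma_l^2$.

**Theorem 3.1.** *Suppose that the null hypothesis holds and that every group satisfies Condition M. Let $h\in\mathcal H_1$ be such that $S_h$ has positive variance in every group, and suppose that*
$$
P_n\max_j\{\hat r_j-r_h(T_{j-1},T_j)\}^2=O_p(n^{-1/2}).\tag{3.1}
$$
*Then $\sum_ln_l(U_l-\bar U)^2/\hat\sigma_l^2\to\chi^2_{k-1}$ in distribution. If $\psi(0)=0$ and $\psi'$ is bounded and Lipschitz, then (3.1) holds for $h=\psi\circ\Lambda_0$ and*
$$
\hat r(u,v)=\int_0^1\psi'\{\bar\Lambda(u)+s\Delta\bar\Lambda\}\,ds,\qquad \bar\Lambda=\sum_l\frac{n_l}{n}\hat\Lambda_{n_l}.
$$

These statistics never divide by a fitted increment, so they remain defined when visits are close together.

## 4. Proofs.

The letter $C$ denotes a constant that may change from line to line. We use two results from van der Vaart and Wellner (1996).

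- By their Theorem 2.7.5, the monotone functions with values in $[0,1]$ have metric entropy at most $CS/x$ at radius $x$ in $L_2$ of any measure of total mass $S^2$. Here $C$ is universal.
- Let $\varepsilon$ be a vector of independent random signs. For a Euclidean set containing $0$, Dudley's inequality (their Corollary 2.2.5) bounds the $L_2$ norm of $\sup_v|\langle\varepsilon,v\rangle|$ by $C\int_0^{\rm diam}\{\log(1+\mathcal N(x))\}^{1/2}dx$. Here $\mathcal N(x)$ is the covering number.

### 4.1. Proof of Theorem 2.1.

An unindexed sum runs over all observed intervals of all subjects. For such an interval, let $d$ be the observed count and put
$$
\ell=\Delta\Lambda_0,\qquad \hat\ell=\Delta\hat\Lambda_n,\qquad \pi=\frac d{\hat\ell}-1,\qquad q_\Lambda=\frac{\Delta\Lambda-\ell}{\Delta\Lambda+\ell},\qquad \hat q=q_{\hat\Lambda_n},
$$
with $0/0=0$. Note that $d>0$ forces $\hat\ell>0$, so $\hat\ell\pi=d-\hat\ell$ in all cases. Also, $d=0$ almost surely when $\ell=0$. For a deterministic function $\rho(u,v)$ with $|\rho|\le1$, define
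$$
Z_n(\rho)=\sup_{\Lambda\in\mathcal F}\sum\{4\rho q_\Lambda(d-\ell)-q_\Lambda^2(d+\ell)\}\ge0,\qquad H_n=\frac1n\sum\hat q^2(\ell+\hat\ell).
$$

**Lemma 1.** *We have $E\hat\Lambda_n(\tau)\le\lambda(1+\log n)$, $nH_n\le Z_n(1)$ and*
$$
\Big|\sum\rho\,\pi(\hat\ell-\ell)\Big|\le2\max\{Z_n(1),Z_n(\rho),Z_n(-\rho)\}.\tag{4.1}
$$
*If $h\in\mathcal H_1$ with $L=1$, then also $|\sum\pi\Delta h|\le Z_n(1)$.*

Proof. Differentiating the likelihood along $\hat\Lambda_n+sf$ gives
$$
\sum\pi\Delta f\le0\qquad(f\in\mathcal F).\tag{4.2}
$$
Equality holds if $df=\omega\,d\hat\Lambda_n$ with $\omega$ bounded, since $s$ may then have either sign.

Let $C_i$ be the last visit of subject $i$, and let $Y(t)=\#\{i:C_i\ge t\}$. Taking $\omega=1/Y$ gives
$$
\hat\Lambda_n(\tau)=\sum\Delta f=\sum\frac d{\hat\ell}\,\Delta f\le\sum_i\frac{N_i(C_i)}{Y(C_i)} .
$$
Given the visits, the right side has mean at most $\lambda\sum_{i\le n}1/i$. This proves the first claim.

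From $\hat\ell-\ell=\hat q(\ell+\hat\ell)$ and $(1+\hat q)(\ell+\hat\ell)=2\hat\ell$, we obtain the identity
$$
\pi(\hat\ell-\ell)=2\hat q(d-\ell)-Q,\qquad Q=\hat q^2(\ell+\hat\ell)(2+\pi)\ge\hat q^2(\ell+\hat\ell+d).\tag{4.3}
$$
Put $G=-\sum\pi\ell$. By (4.2), $G\ge0$ and $\sum\pi\hat\ell=0$. Summing (4.3) therefore gives
$$
G+\sum Q=2\sum\hat q(d-\ell)\le\tfrac12\Big\{Z_n(1)+\sum Q\Big\}.
$$
Hence both $G$ and $\sum Q$ are at most $Z_n(1)$, and so is $nH_n$. Likewise,
$$
2\Big|\sum\rho\hat q(d-\ell)\Big|\le\tfrac12\Big[\max\{Z_n(\rho),Z_n(-\rho)\}+\sum Q\Big],
$$
and (4.1) follows from (4.3). Finally, (4.2) with $f=\Lambda_0\pm h$ gives $|\sum\pi\Delta h|\le G$. □

**Lemma 2.** *Let $\mathcal V$ be a Euclidean set containing $0$, with $\log\mathcal N(x)\le S/x$ for all $x>0$. Then, for every $M>0$,*
$$
E\sup_{v\in\mathcal V}\langle\varepsilon,v\rangle\le CS,\qquad E\sup_{v\in\mathcal V}\{\langle\varepsilon,v\rangle-|v|^2/M\}\le C(MS^2)^{1/3}.
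$$

Proof. The entropy bound forces the diameter to be at most $3S$. By Dudley's inequality, $\xi_r=\sup_{|v|\le r}|\langle\varepsilon,v\rangle|$ satisfies $E\xi_r^2\le CSr$. This gives the first bound.

For the second, split $\mathcal V$ into the ball $|v|\le r$ and the shells $2^jr<|v|\le2^{j+1}r$. Since $(x-c)_+\le x^2/(4c)$, the expectation is at most
$$
E\xi_r+\sum_{j\ge0}E\big(\xi_{2^{j+1}r}-4^jr^2/M\big)_+\le C\{(Sr)^{1/2}+SM/r\}.
$$
Take $r=(SM^2)^{1/3}$. □

Define
$$
\delta_n=n^{-1}\sup_{|\rho|\le1}EZ_n(\rho)+n^{-2/3}\log^4n .
$$

**Lemma 3.** *Under either set of assumptions of Theorem 2.1, $\delta_n=o(n^{-1/2})$. If Condition M′ holds and $\mu_2(\ell\le x)\le Cx$ for all $x>0$, then $\delta_n=O(n^{-2/3}\log^4n)$.*

Proof. Intervals with $\ell=0$ contribute nothing to $Z_n$. Put $x_s=\lambda2^{-s-1}$ for $s\ge0$. For $1\le i\le2^{s+1}$, let the class $(s,i)$ consist of the intervals $(u,v]$ with
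$$
x_s<\ell\le2x_s,\qquad (i-1)x_s\le\Lambda_0(u)<ix_s .
$$
Let $w_{s,i}$ be its $\mu_2$-measure and put $w_s=\sum_iw_{s,i}$. Then $\sum_sw_s\le EK$. We bound $Z_n(\rho)$ by the sum of the separate suprema over these classes.

Every interval in the class $(s,i)$ contains the point $t_*=\inf\{t:\Lambda_0(t)\ge ix_s\}$. A subject therefore contributes at most one interval to the class. Given the visits, the counts in the class are independent with means $\ell$.

Let $d'$ denote conditionally independent copies of these counts. By Jensen's inequality, the expected supremum for the class is at most
$$
E\sup_\Lambda\sum\{4\rho q_\Lambda(d-d')-q_\Lambda^2(d+d')\}\le2E\sup_\Lambda\sum\{4\varepsilon\rho q_\Lambda d-q_\Lambda^2d\},\tag{4.4}
$$
where the sums run over the class. The inequality follows by exchanging each $d$ with its $d'$ at random. Let $\Gamma_{s,i}(B)$ be the last expectation when only subjects with $N(\tau)\in B$ are retained. It is countably subadditive in $B$.

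We next bound the entropy. Write $\Delta\Lambda=A_1(u)+A_2(v)$, where $A_1(u)=\Lambda(t_*)-\Lambda(u)$ and $A_2(v)=\Lambda(v)-\Lambda(t_*)$. The functions $\beta_c=x_s/(x_s+A_c)$, $c=1,2$, are monotone with values in $[0,1]$. Since $q_\Lambda=1-2\ell/(\ell+A_1+A_2)$, we have
$$
\Big|\frac{\partial q_\Lambda}{\partial A_c}\Big|\le\frac{4x_s}{(x_s+A_c)^2}=4\Big|\frac{d\beta_c}{dA_c}\Big| .
$$
Thus $q_\Lambda$ is Lipschitz in $(\beta_1,\beta_2)$. The vectors $v=(\rho q_\Lambda d)$ therefore satisfy the hypothesis of Lemma 2 with $S^2=C\sum d^2$. If $B\subset[0,M]$, they also satisfy $|v|^2\le M\sum q_\Lambda^2d$.

All intervals of the class lie in $J_{s,i}=\{t:(i-1)x_s\le\Lambda_0(t)<(i+2)x_s\}$. For fixed $s$, these sets cover each point at most three times. Writing $N(J)$ for the number of events in $J$, we get
$$
ES^2\le Cnw_{s,i}E[N(J_{s,i})^2;N(\tau)\in B],
$$
$$
\sum_iE[N(J_{s,i})^2;N(\tau)\in B]\le3p(B),\qquad p(B)=E[N(\tau)^2;N(\tau)\in B].
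$$
Apply Lemma 2 conditionally, then Jensen's inequality, and then Hölder's inequality over $i$. This gives
$$
\sum_i\Gamma_{s,i}(B)\le C\{nw_sp(B)\}^{1/2},\tag{4.5}
$$
$$
\sum_i\Gamma_{s,i}(B)\le C\{n2^sw_sMp(B)\}^{1/3}\qquad\text{if }B\subset[0,M].\tag{4.6}
$$
Bounding each summand in (4.4) by $4d$ also gives
$$
\sum_i\Gamma_{s,i}([0,\infty))\le Cnw_s2^{-s}.\tag{4.7}
$$

Let $s_n=\lfloor\frac12\log_2n\rfloor$. For $s>s_n$, use (4.7). For $s\le s_n$, put $j=s_n-s$, and use (4.6) on $[0,2^{j/2}]$ and (4.5) on its complement. With $p_j=p((2^{j/2},\infty))$, we obtain, uniformly in $\rho$,
$$
n^{-1/2}EZ_n(\rho)\le C\sum_{s>s_n}w_s+C\sum_{s+j=s_n}\big\{w_s^{1/3}2^{-j/6}+(w_sp_j)^{1/2}\big\}.
$$
Condition M gives $\sum_jp_j<\infty$. The right side then tends to zero, because $\sum w_s<\infty$ and the convolution of two square-summable sequences vanishes at infinity. Under Condition S, only finitely many $w_s$ are nonzero, so $p_j\to0$ suffices.

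For the last claim, apply (4.6) to $B_0=[0,1]$ and $B_j=(2^{j-1},2^j]$, $j\ge1$. Condition M′ gives $\sum_j\{2^jp(B_j)\}^{1/3}<\infty$. Since $w_s\le C2^{-s}$, combining this with (4.7) yields
$$
EZ_n(\rho)\le C\sum_s\min(n^{1/3},n4^{-s})\le Cn^{1/3}\log n .\qquad\square
$$

To pass from empirical to population integrals, put
$$
y_\Lambda=\sum_j|\Delta_j(\Lambda-\Lambda_0)|,\qquad \hat y=y_{\hat\Lambda_n},\qquad \Phi(y)=\frac{y^2}{2\lambda+y}.
$$
Let $P_n'$ be the empirical measure of any i.i.d. sample of at least $n$ visit schedules from the same law. This sample may contain the original one.

**Lemma 4.** *If $EK^2<\infty$, then $(P+P_n')\Phi(\hat y)=O_p(\delta_n)$ and $(P+P'_n)\hat y^2=O_p(\delta_n\log^2n)$. Moreover, for deterministic $\rho_n$ with $|\rho_n|\le1$,*
$$
(P_n'-P)\sum_j\rho_n(T_{j-1},T_j)\Delta_je_n=O_p(\delta_n).
$$

Proof. Put $M=\lambda+\log^2n$. By Lemma 1, we may work on the event $\hat\Lambda_n(\tau)\le M$. Consider any family $f_\Lambda$, indexed by $\Lambda\in\mathcal F$ with $\Lambda(\tau)\le M$, such that
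$$
f_{\Lambda_0}=0,\qquad |f_\Lambda|\le1,\qquad |f_\Lambda-f_{\Lambda'}|\le M^{-1}\sum_j|\Lambda-\Lambda'|(T_j).
$$
By the Cauchy–Schwarz inequality, the vectors of sample values of $f_\Lambda$ satisfy the hypothesis of Lemma 2 with $S^2=C\sum_iK_i^2$. The same is true of $f_\Lambda^2$. Symmetrizing as in (4.4), we find a variable $V\ge0$ with $EV\le Cn^{-2/3}$ such that
$$
|(P_n'-P)\varphi|\le\tfrac12(P_n'+P)\varphi^2+V\qquad\text{for all }\varphi=f_\Lambda\text{ and }\varphi=f_\Lambda^2 .
$$
As $f_\Lambda^4\le f_\Lambda^2$, it follows that, for all $f=f_\Lambda$,
$$
Pf^2\le3P_n'f^2+2V,\qquad P_n'f^2\le3Pf^2+2V,\qquad |(P_n'-P)f|\le2Pf^2+2V.\tag{4.8}
$$

For each subject, $\sum_j(\ell_j+\hat\ell_j)\le2\lambda+\hat y$. The Cauchy–Schwarz inequality then gives $P_n\Phi(\hat y)\le H_n=O_p(\delta_n)$. The map $y\mapsto\{2\lambda\Phi(y)\}^{1/2}$ is $1$-Lipschitz, so (4.8) applies to $f_\Lambda=\{2\lambda\Phi(y_\Lambda)\}^{1/2}/(2M)$. Use its first inequality with $P_n$ and its second with $P_n'$. This proves the first claim. The second claim follows from $\hat y^2\le4M\Phi(\hat y)$.

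Finally, take $f_\Lambda=(2M)^{-1}\sum_j\rho_n\Delta_j(\Lambda-\Lambda_0)$, for which $Pf_{\hat\Lambda_n}^2\le P\Phi(\hat y)/M$. By (4.8), the quantity in the last claim is at most $4P\Phi(\hat y)+4MV$ in absolute value. □

Now let $h(0)=0$, $\Delta h=r_h\ell$, and suppose that $|r_h|\le L$ holds $\mu_2$-almost everywhere. We have the exact decomposition
$$
\sum r_h(\hat\ell-\ell)=nP_nS_h-\sum\pi\Delta h-\sum r_h\pi(\hat\ell-\ell).
$$
By (4.1) and Lemma 4,
$$
I(h,e_n)=P_nS_h-\frac1n\sum\pi\Delta h+O_p(L\delta_n).\tag{4.9}
$$
If $h\in\mathcal H_1$ with constant $L$, the last part of Lemma 1 gives
$$
I(h,e_n)=P_nS_h+O_p(L\delta_n).\tag{4.10}
$$
This remains true when $h$ and $L$ depend deterministically on $n$. Lemma 3 now proves (2.1). Since $PS_h=0$ and $|S_h|\le L\{N(\tau)+\lambda\}$, the central limit theorem completes the proof. □

### 4.2. Proof of Theorem 2.2.

Either of Conditions S and H gives $\mu_2(\ell\le x)\le Cx$. With $\eta=n^{-1/3}$, Lemma 3 yields $\delta_n=O(\eta^2\log^4n)$. Put
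$$
\zeta_n=\eta^{1+\alpha}\log^4n=o(n^{-1/2}).
$$
Write $h=\psi\circ\Lambda_0$, with $\psi$ extended to a Hölder function on $[0,\infty)$. Let $\psi_n$ interpolate $\psi$ linearly at the multiples of $\eta$. Put $h_n=\psi_n\circ\Lambda_0$ and $f_n=h-h_n$. Then
$$
|r_{h_n}|\le C\eta^{\alpha-1},\qquad |r_{f_n}|\le C\min(\ell,\eta)^\alpha/\ell .
$$
By (4.10), $I(h_n,e_n)=P_nS_{h_n}+O_p(\zeta_n)$. Also, $\int\ell^{2\alpha-2}d\mu_2<\infty$ because $\alpha>1/2$. Hence $\sigma_h^2<\infty$, and dominated convergence gives
$$
PS_{f_n}^2\le E\{N(\tau)+\lambda\}^2\int r_{f_n}^2\,d\mu_2\longrightarrow0.\tag{4.11}
$$
Thus $P_nS_{f_n}=o_p(n^{-1/2})$. It remains to prove that $I(f_n,e_n)=O_p(\zeta_n)$.

First consider intervals with $\ell>\eta$. Put $\rho=r_{f_n}1\{\ell>\eta\}$, so that $|\rho|\le C\eta^{\alpha-1}$. By Lemma 4, replacing $P$ by $P_n$ costs $O_p(\zeta_n)$. Since $\hat\ell-\ell=2\hat q\ell+\hat q^2(\ell+\hat\ell)$,
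$$
\Big|\frac1n\sum\rho(\hat\ell-\ell)\Big|\le2\Big(\frac{H_n}n\sum\rho^2\ell\Big)^{1/2}+C\eta^{\alpha-1}H_n .
$$
The mean of $n^{-1}\sum\rho^2\ell$ is at most $C\eta^{2\alpha}\int_{\ell>\eta}\ell^{-1}d\mu_2\le C\eta^{2\alpha}\log n$. This part is therefore $O_p(\zeta_n)$. Under Condition S there are no other intervals when $n$ is large.

Under Condition H, change time so that $\Lambda_0(t)=t$; the NPMLE is equivariant under this change. Because $g$ is bounded, the intervals with $j\ge2$ and $\ell\le\eta$ contribute at most
$$
C\int_0^\eta x^{\alpha-1}\int_a^{b-x}\{x+\hat\Lambda_n(u+x)-\hat\Lambda_n(u)\}\,du\,dx\le C\eta^{1+\alpha}\{\lambda+\hat\Lambda_n(\tau)\}=O_p(\zeta_n).
$$

Short first intervals occur, for large $n$, only if $a=0$. They contribute at most $C\eta^\alpha\{\eta+\hat\Lambda_n(\eta)\}$. In this case $g_0(0)=m(0)>0$. So, for some $c>0$ and with probability tending to one, at least $cn\eta$ subjects have $T_1\in(\eta,2\eta]$. If $\hat\Lambda_n(\eta)\ge6\eta$, each of these first intervals has $\hat q\ge1/2$ and contributes at least $\hat\Lambda_n(\eta)/4$ to $nH_n$. Thus
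$$
\hat\Lambda_n(\eta)\le6\eta+CH_n/\eta=O_p(\eta\log^4n),
$$
and this last part is also $O_p(\zeta_n)$. □

### 4.3. Proof of Theorem 2.3.

Take $\Lambda_0(t)=t$, and extend $g$ symmetrically to $[a,b]^2$. Let $\alpha\in(1/2,1]$ be a common Hölder order of $g_0$, $g$ and $W$. Write $[\cdot]$ for the Hölder seminorm and $\|\cdot\|$ for the supremum norm on $[a,b]$. We solve
$$
\mathcal L\phi(t):=g_0(t)\phi(t)+t\int_a^b\frac{\phi(t)-\phi(s)}{|t-s|}\,g(s,t)\,ds=F(t),\qquad F(t)=tW(t)m(t).\tag{4.12}
$$
If $a=0$, the equation at $t=0$ forces $\phi(0)=0$. If $a>0$, set $\phi(0)=0$ and interpolate linearly on $[0,a]$. Extend $\phi$ as a constant beyond $b$. For a Hölder function $\phi$ with $\phi(0)=0$, Fubini's theorem gives
$$
I(\phi,f)=\int_a^bf(t)\,\mathcal L\phi(t)\,\frac{dt}t\tag{4.13}
$$
for all bounded Borel $f$ with $f(0)=0$. Hence a Hölder solution of (4.12) satisfies (2.2).

For $z\in\{a,b\}$, put $t_{z,\theta}=z+\theta(t-z)$ and $G_z(\theta,t)=t\,g(t_{z,\theta},t)$. These functions are Hölder in $t$, uniformly in $\theta\in[0,1]$. Define
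$$
\mathcal L_\epsilon\phi(t)=\{g_0(t)+\epsilon\}\phi(t)+\sum_{z\in\{a,b\}}\int_0^{1-\epsilon}\frac{\phi(t)-\phi(t_{z,\theta})}{1-\theta}\,G_z(\theta,t)\,d\theta .
$$
A change of variables shows that $\mathcal L_0=\mathcal L$. It also shows that
$$
g_0(t)+\int_0^1G_a(\theta,t)\,d\theta\ge m(t)\ge c>0.\tag{4.14}
$$

For $\epsilon>0$, write $\mathcal L_\epsilon\phi=\kappa\phi-\mathcal K\phi$, where $\mathcal K$ is a positive operator and $\kappa=g_0+\epsilon+\mathcal K1$. The map $\mathcal T\phi=(F+\mathcal K\phi)/\kappa$ is a contraction in $\|\cdot\|$, with factor $\vartheta=\|\mathcal K1/\kappa\|<1$. Since $|t_{z,\theta}-t'_{z,\theta}|=\theta|t-t'|$, it also satisfies
$$
[\mathcal T\phi]\le\vartheta[\phi]+C_\epsilon(1+\|\phi\|).
$$
Iteration from zero gives a Hölder solution $\phi_\epsilon$ of $\mathcal L_\epsilon\phi_\epsilon=F$.

We claim that, uniformly in small $\epsilon$,
$$
[\phi_\epsilon]\le C(1+\|\phi_\epsilon\|).\tag{4.15}
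$$
Write $\phi=\phi_\epsilon$ and $B=[\phi]$. Given $\zeta>0$, choose $t\ne t'$ with $\phi(t)-\phi(t')\ge(B-\zeta)|t-t'|^\alpha$. Since $1-\theta^\alpha\ge\alpha(1-\theta)$,
$$
\{\phi(t)-\phi(t_{z,\theta})\}-\{\phi(t')-\phi(t'_{z,\theta})\}\ge\{\alpha(1-\theta)B-\zeta\}|t-t'|^\alpha .
$$
Subtract the equation at $t'$ from the equation at $t$. Keep the coefficients evaluated at $t$ on the left, and move the differences of coefficients to the right. Divide by $|t-t'|^\alpha$, use (4.14), and let $\zeta\downarrow0$. This gives
$$
\alpha(c-C\epsilon)B\le C(1+\|\phi\|)+C\int_0^1\min\{B(1-\theta)^\alpha,\|\phi\|\}\,\frac{d\theta}{1-\theta}.
$$
For any $\beta\in(0,1)$, the integral is at most $B\beta^\alpha/\alpha+\|\phi\|\log(1/\beta)$. A sufficiently small fixed $\beta$ proves (4.15).

Suppose that $\|\phi_\epsilon\|\to\infty$ along some sequence $\epsilon\to0$. By (4.15), a subsequence of $\phi_\epsilon/\|\phi_\epsilon\|$ converges uniformly to a Hölder function $\phi$ with $\|\phi\|=1$. Dominated convergence gives $\mathcal L\phi=0$, so $I(\phi,\phi)=0$ by (4.13). Then $\Delta_j\phi=0$ for all $j$ almost surely, and so $\phi=0$ $\mu_1$-almost everywhere. This contradicts $m\ge c$ and $\|\phi\|=1$.

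Thus $\phi_\epsilon$ is bounded in Hölder norm, and a subsequential limit solves (4.12). Theorem 2.2 with $h=\phi$ gives the expansion.

In the Poisson model, the path $\Lambda_0+sh$, $h\in\mathcal H_1$, has score $S_h$. The derivative of the functional along this path is
$$
\int Wh\,d\mu_1=I(\phi,h)=P(S_\phi S_h).
$$
By (4.11), $S_\phi$ lies in the closed span of these scores. It is therefore the efficient influence function, and $\sigma_\phi^2=I(\phi,\phi)=\int W\phi\,d\mu_1$. □

### 4.4. Proof of Theorem 2.4.

Write $\langle s\rangle$ for a single visit at $s$, and $\langle1,s\rangle$ for visits at $1$ and $s$. Call the possible visit times *sites*. We construct the scheme in stages, with weights $w_1=1/12$ and $w_{k+1}=n_k^{-2}$, where $n_1\ge10$ and $n_{k+1}\ge2n_k$.

At stage $k$, choose a new site $c_k$ in the $k$th interval of an enumeration of the rational subintervals of $(1,3)$. Then choose a nondegenerate closed interval $J_k\subset(2,3)$ containing none of the sites chosen so far. For a large integer $n$, which will become $n_k$, put
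$$
m=\lfloor n^{1/3}/\log n\rfloor,\qquad \gamma=\{m/(nw_k)\}^{1/2},\qquad \eta=\gamma\log n .
$$
Let $a_1,\dots,a_m$ divide $J_k$ into $m+1$ equal parts, and put $b_i=a_i+\gamma$. Give probability $w_k$ to $\langle c_k\rangle$, and probability $w_k/m$ to each $\langle a_i\rangle$ and each $\langle1,b_i\rangle$. The probability left after all stages, which is at least $1/2$, goes to $\langle1\rangle$. This scheme has the stated support and separation properties.

Fix the earlier stages and let $n\to\infty$. Then $m\eta\to0$. So, for large $n$, any two sites of stages up to $k$, including the site $1$, are more than $6\eta$ apart unless they form a new pair $(a_i,b_i)$.

Each site $s$ ends intervals of only one length $\ell_s$. Let $n_s$ be the number of observed intervals ending at $s$, and let $\bar d_s$ be their mean count. With probability tending to one, uniformly in the later choices, the following hold:

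(a) No schedule of a later stage occurs, and each $n_s$ is within a factor $2$ of its mean. For the sites $a_i$ and $b_i$, this mean is $\gamma^{-2}$.

(b) $|\bar d_s-\ell_s|\le\eta$ for all observed sites, and $|\bar d_1-1|\le n^{-1/2}\log n$.

(c) At least $c_0m$ indices $i$ satisfy $\bar d_{a_i}-\bar d_{b_i}\ge1+2\gamma$, where $c_0\in(0,1)$ is an absolute constant.

Indeed, the later stages have total probability at most $4n^{-2}$, and the rest of (a) and (b) follows from binomial and Poisson tail bounds. Given the visits, the differences in (c) are independent and asymptotically normal, with mean $1-\gamma$ and variance at least $\gamma^2$. So (c) follows from the law of large numbers.

Work on this event. Let $z_s$ be the increment of $\Lambda$ over the interval ending at $s$, and put $\theta=z_1$. The log-likelihood is $\sum_sn_s(\bar d_s\log z_s-z_s)$, which is strictly concave. Maximize it over positive $z_s$ subject only to $z_{a_i}\le\theta+z_{b_i}$ for $i\le m$. There are multipliers $\nu_i\ge0$, vanishing for inactive constraints, such that
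$$
n_{a_i}\Big(\frac{\bar d_{a_i}}{z_{a_i}}-1\Big)=\nu_i,\qquad
n_{b_i}\Big(\frac{\bar d_{b_i}}{z_{b_i}}-1\Big)=-\nu_i,\qquad
n_1\Big(\frac{\bar d_1}{\theta}-1\Big)=-\sum_i\nu_i,\tag{4.16}
$$
while $z_s=\bar d_s$ at all other sites. In (4.16) and below, $n_1$ is the number of visits at the site $1$.

In particular, $z_{a_i}\le\bar d_{a_i}$, $z_{b_i}\ge\bar d_{b_i}$ and $\theta\ge\bar d_1$. If some $\nu_i>0$, then $\theta=z_{a_i}-z_{b_i}\le1+2\eta$; otherwise $\theta=\bar d_1$. Thus $|\theta-1|\le2\eta$. When $\nu_i>0$, the common fitted value at $a_i$ and $b_i$ lies in $[\theta+\bar d_{b_i},\bar d_{a_i}]$. Every fitted value of $\Lambda$ is therefore within $3\eta$ of the truth. By the spacing of the sites, this relaxed solution is monotone, so it is the NPMLE.

Put $\Sigma=n^{-1}\sum_i\nu_i$. From (4.16) and (a),
$$
\Sigma/2\le\theta-\bar d_1\le8\Sigma,\qquad \bar d_{a_i}-\bar d_{b_i}-\theta\le\nu_i\Big(\frac{z_{a_i}}{n_{a_i}}+\frac{z_{b_i}}{n_{b_i}}\Big)\le16\gamma^2\nu_i .
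$$
If $\theta>1+\gamma$, the first relation and (b) give $\Sigma\ge\gamma/16$ for large $n$. Otherwise, the second relation and (c) give
$$
\Sigma\ge\frac{c_0m}{16n\gamma}=\frac{c_0w_k\gamma}{16}.
$$
Since $\gamma\sim w_k^{-1/2}n^{-1/3}(\log n)^{-1/2}$, in both cases we have, for large $n$,
$$
\Sigma\ge n^{-1/3}(\log n)^{-3/4},\qquad e_n(1)\ge\Sigma/2-n^{-1/2}\log n.\tag{4.17}
$$
Choose $n_k$ so large that these conclusions hold with probability at least $1-1/k$.

For the resulting scheme,
$$
\int e_n\,d\mu_1=I(\Lambda_0,e_n)+P(K=2)\,e_n(1).
$$
The first term is $O_p(n^{-1/2})$ by Theorem 2.1, and $P(K=2)\ge1/12$. So (4.17) proves (i).

For (ii), define at stage $k$
$$
h_k(t)=A_k\sum_i(1-|t-b_i|/\gamma)_+,\qquad A_k=2^{-k}\gamma^{1/2}\log^2n_k,
$$
and put $h=\sum_kh_k$. When choosing $n_k$, require also that $\gamma\le n_k^{-1/4}$, that $\log n_k\ge4^k$, and that $\gamma$ times the Lipschitz constant of $h_1+\dots+h_{k-1}$ be at most $A_k/2$. All three hold for large $n_k$.

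For each $\alpha<1/2$, the Hölder seminorm of $h_k$ is at most $2A_k\gamma^{-\alpha}\le C_\alpha2^{-k}$, so $h\in\mathcal H_\alpha$. Later summands vanish at the sites of stage $k$, and hence $h(b_i)-h(a_i)\ge A_k/2$. By (4.16) and (4.17), for $n=n_k$,
$$
-\frac1n\sum\pi\Delta h=\frac1n\sum_i\nu_i\{h(b_i)-h(a_i)\}\ge\frac{A_k\Sigma}2\ge2^{-k-1}n^{-1/2}\log n .
$$
The function $r_h$ is bounded on the support of $\mu_2$, so (4.9) applies. Since $2^{-k}\log n_k\to\infty$, this proves (ii). □

### 4.5. Proof of Theorem 3.1.

Put $y_l=y_{\hat\Lambda_{n_l}}$ and $D=\max_j|\hat r_j-r_h(T_{j-1},T_j)|$. Lemmas 3 and 4 give $P_n\Phi(y_l)=o_p(n^{-1/2})$. As $D$ is bounded, splitting at $y_l=1$ gives
$$
P_n(Dy_l)\le C\{P_nD^2\cdot P_n\Phi(y_l)\}^{1/2}+CP_n\Phi(y_l)=o_p(n^{-1/2}).
$$
By Lemma 4 and Theorem 2.1,
$$
U_l=P_n\sum_j\hat r_j\Delta_j\Lambda_0+P_{n_l}S_h+o_p(n^{-1/2}).
$$
The first term is common to all groups, and the second terms are independent across groups.

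The expression squared in $\hat\sigma_l^2$ differs from $S_h$ by at most $D\{N(\tau)+\lambda\}+Cy_l$. The empirical second moment of this bound tends to zero in probability. This follows from (3.1), the boundedness of $D$, the integrability of $N(\tau)^2$ and Lemma 4. Thus $\hat\sigma_l^2$ is consistent for the variance of $S_h$ in group $l$, and the $\chi^2_{k-1}$ limit follows.

For the stated weight, take $r_h=\int_0^1\psi'\{\Lambda_0(u)+s\Delta\Lambda_0\}\,ds$. Then
$$
D^2\le C\sum_l\min(1,y_l)^2\le C\sum_l\Phi(y_l),
$$
which proves (3.1). □
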